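\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[Large data in a model of epitaxial growth]{Large data in a fourth order model of epitaxial growth: stability threshold, blow-up and periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Epitaxial growth, biharmonic operator, Hessian determinant, stable solutions, blow-up, generic multiplicity.\\ \indent 2020 {\it MSC: 35J40, 35J96, 35B35, 35B44, 35K35, 58E05.}}


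\begin{abstract}
We study the equation $\Delta^2u=\det(D^2u)+\lambda f$ for large $\lambda$ and without symmetry. In every smooth bounded planar domain, with Dirichlet or Navier conditions, and for every $f\in L^1$ with nontrivial positive part, we prove that there is a finite threshold $\lambda^*$ beyond which no stable solution exists. For $\lambda>\lambda^*$ the associated evolution blows up in finite time for generic initial data. The same holds with periodic conditions. In that case we also prove that, for a generic source of any size, there are infinitely many stationary solutions. Thus what is lost at the threshold is stability, and not necessarily existence.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{Pro}
\left\{\begin{array}{l}
\Delta^2u=\det(D^2u)+\lambda f,\qquad x\in\Omega,\\
\text{boundary conditions,}
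\end{array}\right.
\end{equation}
for large values of $\lambda\ge0$. Either $\Omega\subset\R^2$ is a bounded domain with smooth boundary, and we impose Dirichlet conditions
\begin{equation}\tag{D}
u=0,\quad \frac{\partial u}{\partial n}=0\quad\text{on }\partial\Omega,
\end{equation}
or Navier conditions
\begin{equation}\tag{N}
u=0,\quad \Delta u=0\quad\text{on }\partial\Omega,
\end{equation}
or else we impose periodic conditions, that is,
\begin{equation}\tag{Per}
\Omega=\T^2=\R^2/\mathbb Z^2 .
\end{equation}

The solutions of \eqref{Pro} are the equilibria of
\begin{equation}\label{Par}
u_t+\Delta^2u=\det(D^2u)+\lambda f,\qquad u(0)=u_0 .
\end{equation}
This equation was proposed by Escudero \cite{E} for the height $u$ of a film growing by epitaxy. The function $f$ describes where the material is deposited, and $\lambda$ is the rate of deposition. The basic question is how large a rate the film can bear while settling to an equilibrium.

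Escudero and Peral \cite{EP} showed that, for small $\lambda$, problem \eqref{Pro} has two solutions under (D) and one under (N). For radial solutions in a disc the problem reduces to an ordinary differential equation. Escudero, Hakl, Peral and Torres \cite{EHPT1,EHPT2} found that, for $f\equiv1$, it has no solution beyond a critical value of $\lambda$; see also \cite{VP}. Two of the problems left open in \cite[Section 5]{EP} are the existence of such a threshold in general domains and the analysis of periodic conditions. As for \eqref{Par}, Escudero, Gazzola and Peral \cite{EGP} proved well-posedness, global existence for small data, and blow-up for suitable large initial data. We do not know of any nonexistence result for \eqref{Pro} outside the radial class. The arguments used for Gelfand type problems are not available, because there is no comparison principle and the nonlinearity has no sign.

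We prove that a threshold exists in every domain for the solutions which are linearly stable, and that these solutions govern the generic dynamics. We also prove that, at least in the periodic case, there is in general no threshold for unstable solutions. Whether unstable solutions survive in a given bounded domain is not decided here.

The paper is arranged as follows.

In Section \ref{sec:pre} we set up a variational framework common to the three boundary conditions.

Section \ref{sec:thr} contains the threshold result, Theorem \ref{thm:threshold}. There is at most one stable solution, and there is none for $\lambda>\lambda^*$. This holds in any smooth bounded domain and for any $f\in L^1(\Omega)$ that is positive on a set of positive measure. The idea is that stability is an approximate form of convexity. It yields an Alexandrov type estimate, and it forces $u/\sqrt\lambda$ to converge to a convex solution of $\det(D^2v)=-f$, which is absurd. In convex domains with $f\ge0$ we also exclude all solutions, stable or not, with energy below $c\lambda^2$.

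In Section \ref{sec:evo} we show that for $\lambda>\lambda^*$ the solution of \eqref{Par} blows up in finite time for a residual set of initial data (Theorem \ref{thm:blowup}).

Section \ref{sec:per} deals with periodic conditions. We prove that the problem is solvable for an open and dense set of sources, with no restriction on their size, and that it has infinitely many solutions for a residual set of them (Theorem \ref{thm:periodic}). The closest result is the theorem of Bahri \cite{Ba} on generic linear perturbations of even functionals; our functional is not even. Some open questions are collected in Section \ref{sec:further}.

\section{Preliminaries. The variational framework}\label{sec:pre}

We work in the space
$$
H=W^{2,2}_0(\Omega),\qquad H=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega),\qquad
H=\Big\{u\in W^{2,2}(\T^2):\int u=0\Big\}
$$
in the cases (D), (N) and (Per) respectively. We write $(u,v)=\int_\Omega\Delta u\,\Delta v$ and $\|u\|=\|\Delta u\|_2$. On $H$ this norm is equivalent to that of $W^{2,2}$, and $H$ embeds compactly in $C^{0,1/2}(\overline\Omega)$ and in $W^{1,4}(\Omega)$. The dual norm is $\|\cdot\|_*$, and $\Delta^{-2}:H^*\to H$ is the Riesz isomorphism.

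Throughout, $f\in L^1(\Omega)$ in the cases (D) and (N). In the case (Per) we allow any $f\in H^*$, that is, any $f\in W^{-2,2}(\T^2)$ with zero mean. A nonzero mean would only lift the periodic film at constant speed.

\subsection{The energy}
For $u,v,w\in W^{2,2}(\Omega)$ define
$$
b(u,v,w)=\int_\Omega \cof(D^2u)\nabla v\cdot\nabla w ,
$$
so that $|b(u,v,w)|\le C\|D^2u\|_2\|\nabla v\|_4\|\nabla w\|_4$.

\begin{lemma}\label{lem:b}
If $u,v\in W^{2,2}(\Omega)$ and $w\in H$, then
$$
b(u,v,w)=b(v,u,w)\qquad\text{and}\qquad b(u,u,w)=-2\int_\Omega w\det(D^2u).
$$
In particular $b$ is a symmetric trilinear form on $H$.
\end{lemma}

\begin{proof}
For smooth $u$ the rows of $\cof(D^2u)$ are divergence free. Since $w$ has zero trace, $b(u,v,w)=-\int w\,\cof(D^2u):D^2v$, and by density this holds for all $u,v\in W^{2,2}(\Omega)$. The last integrand is symmetric in $u$ and $v$, and $\cof(D^2u):D^2u=2\det(D^2u)$.
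\end{proof}

Put $I(u)=\int_\Omega u\det(D^2u)$, $K(u)=\Delta^{-2}\det(D^2u)$ and
$$
J_\lambda(u)=\frac12\|u\|^2-\frac13I(u)-\lambda\langle f,u\rangle,\qquad u\in H .
$$
By Lemma \ref{lem:b}, the critical points of $J_\lambda$ are the $u\in H$ such that
\begin{equation}\label{weakform}
(u,\varphi)+\frac12b(u,u,\varphi)=\lambda\langle f,\varphi\rangle\qquad\text{for all }\varphi\in H,
\end{equation}
or equivalently $u-K(u)=\lambda\Delta^{-2}f$. These are the weak solutions of \eqref{Pro}.

\begin{remark}
The functional $I$ is the classical Monge--Amp\`ere energy, see for instance \cite{Ts}. Under (D), $J_\lambda$ coincides with the functional of \cite{EP}, whose cubic term is $\int u_{x_1}u_{x_2}u_{x_1x_2}$. Under (N) the two differ by a boundary integral. This is why the obstruction to a variational formulation noticed in \cite{EP} does not appear here.
\end{remark}

Since $(K(u),\varphi)=-\frac12b(\varphi,u,u)$, the map $K$ takes weakly convergent sequences of $H$ to strongly convergent ones. Moreover
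\begin{equation}\label{AR}
3J_\lambda(u)-\langle J_\lambda'(u),u\rangle=\frac12\|u\|^2-2\lambda\langle f,u\rangle\ge-2\lambda^2\|f\|_*^2 .
\end{equation}
As in \cite{EP}, the identity in \eqref{AR} bounds Palais--Smale sequences, and so $J_\lambda$ satisfies the Palais--Smale condition at every level.

The second variation of $J_\lambda$ at $u$ is $Q_u(\varphi,\psi)=(\varphi,\psi)+b(u,\varphi,\psi)$. We abbreviate
\begin{equation}\label{Q}
Q_u(\varphi)=Q_u(\varphi,\varphi)=\|\varphi\|^2-2\int_\Omega u\det(D^2\varphi).
\end{equation}

\begin{definition}
A solution $u$ is \emph{stable} if $Q_u\ge0$ on $H$, and \emph{unstable} otherwise. It is \emph{nondegenerate} if $Q_u$ has trivial kernel.
\end{definition}

Every local minimizer of $J_\lambda$ is a stable solution.

\subsection{Functions with vanishing Hessian determinant}

\begin{lemma}\label{lem:flat}
Let $v\in H$ satisfy $\det(D^2v)=0$. In the cases {\rm(D)} and {\rm(N)}, $v=0$. In the case {\rm(Per)}, $v(x)=\gamma(k\cdot x)$ for a primitive vector $k\in\mathbb Z^2$ and a $1$-periodic function $\gamma$.
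\end{lemma}

\begin{proof}
Smooth functions satisfy $\sup_\Omega|v|\le\sup_{\partial\Omega}|v|+C\|\det(D^2v)\|_1^{1/2}$, by \cite[Lemma 9.2]{GT}. This extends to $W^{2,2}(\Omega)$ by density and gives the first claim.

For the second we use a theorem of Pakzad \cite{Pa}. It states that if $v\in W^{2,2}(B)$ and $\det(D^2v)=0$ in a disc $B$, then $\nabla v$ is continuous, and for each $x\in B$ it is constant either near $x$ or on a chord of $B$ through $x$. Lift $v$ to $\R^2$ and call \emph{ruling} any line on which $\nabla v$ is constant. Letting the disc grow, we see that $\nabla v$ is locally constant at every point which lies on no ruling.

Suppose that there are no rulings, or that two of them cross. Then $\nabla v$ takes one and the same value $p$ on all rulings. Each set $\{\nabla v=p'\}$ with $p'\ne p$ is then open and closed, so $\nabla v$ is constant and $v=0$. Otherwise all rulings have one direction $\tau$. Every line with this direction is then a ruling, since if it were not, $\nabla v$ would be locally constant along it. Hence $\partial_\tau v$ is constant, and it vanishes by periodicity. If the slope of $\tau$ is irrational, then $v=0$. If it is rational, $v$ has the stated form.
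\end{proof}

\section{Stable solutions: uniqueness and the threshold in general domains}\label{sec:thr}

We begin with two consequences of the fact that $Q_u$ is affine in $u$.

\begin{lemma}\label{lem:unique}
For each $\lambda$ there is at most one stable solution. It satisfies
\begin{equation}\label{energy}
0\le Q_u(u)=2\lambda\langle f,u\rangle-\|u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weakform}, any solution verifies
\begin{equation}\label{Quphi}
Q_u(u,\varphi)=2\lambda\langle f,\varphi\rangle-(u,\varphi),\qquad\varphi\in H,
\end{equation}
which gives \eqref{energy}. Let $u_1,u_2$ be stable solutions and $z=u_1-u_2$. Subtracting the equations we get $Q_{u_1}(z,\cdot)+Q_{u_2}(z,\cdot)=0$. Both forms are nonnegative, so $z$ lies in the kernel of each. Then $b(z,z,\cdot)=Q_{u_1}(z,\cdot)-Q_{u_2}(z,\cdot)=0$, and therefore $\|z\|^2=Q_{u_1}(z)=0$.
\end{proof}

\subsection{Stability as approximate convexity}
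In this subsection we use only the inequality $Q_u\ge0$, and not the equation. Recall that a radial function satisfies $\det(D^2\varphi)=(\varphi'^2)'/(2r)$.

Fix a nonzero radial function $\varphi\in C_0^\infty(B_1)$ which is constant near the origin, and put $\eta(r)=\int_r^\infty\varphi'(s)^2\,\frac{ds}{2s}$. Then $0\le\eta\in C_0^\infty(B_1)$ and $\det(D^2\varphi)=-\Delta\eta$. We normalize $\varphi$ so that $\int_{\R^2}\eta=1$. Let $\mathcal M$ be the set of positive definite symmetric matrices with determinant one. For $M\in\mathcal M$ and $\delta>0$ consider the mollifier
$$
\eta_{M,\delta}(x)=\delta^{-2}\eta(M^{-1/2}x/\delta).
$$

\begin{lemma}\label{lem:semi}
If $u\in H$ and $Q_u\ge0$, then
$$
M:D^2(\eta_{M,\delta}*u)(x)\ge-C_M\delta^{-2}
$$
whenever $x+\operatorname{supp}\eta_{M,\delta}\subset\Omega$ (in the periodic case, for all $x$ and all small $\delta$).
\end{lemma}

\begin{proof}
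The function $\varphi_{M,\delta}=\varphi(M^{-1/2}\cdot/\delta)$ satisfies $\det(D^2\varphi_{M,\delta})=-M:D^2\eta_{M,\delta}$ and $\|\varphi_{M,\delta}\|^2=C\delta^{-2}$, with $C$ depending on $M$. Insert its translate by $x$ in \eqref{Q}. In the periodic case subtract its mean first, which does not affect \eqref{Q}.
\end{proof}

A convex function vanishing on $\partial\Omega$ is nonpositive. The following is the substitute for this fact.

\begin{lemma}\label{lem:upper}
Assume {\rm(D)} or {\rm(N)}. If $u\in H$ and $Q_u\ge0$, then $u\le C\log^2(2+\|u\|)$ in $\Omega$, where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Let $d$ be the distance to $\partial\Omega$, $L=\log(2+\|u\|)$ and $\eps=(2+\|u\|)^{-2}$. By the embedding in $C^{0,1/2}$, $u$ oscillates at most by $C$ over distances up to $4\eps$. In particular $|u|\le C$ where $d\le4\eps$.

Take $x$ with $d(x)\ge4\eps$ and put $r=d(x)/2$. Fix a smooth nondecreasing function $\theta$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Let $\psi\in C_0^\infty(\Omega)$ be the smoothed cone which is radial about $x$ and has radial derivative $\psi'(s)=-\theta(s/\eps)(1-\theta(s/r))$. Then
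$$
\|\psi\|^2\le CL,\qquad \det(D^2\psi)=\pi(\sigma_\eps-\tilde\sigma_r)(\cdot-x).
$$
Here $\sigma,\tilde\sigma$ are two fixed radial probability densities supported in $\{\frac12\le|x|\le1\}$, and the subscript indicates the dilation that preserves the integral. Thus $Q_u(\psi)\ge0$ gives
\begin{equation}\label{submean}
u(x)\le(\tilde\sigma_r*u)(x)+C_1L .
\end{equation}

Let $-\Delta g=1$ in $\Omega$ with $g=0$ on $\partial\Omega$, and let $h=\log g$. By the Hopf lemma $g$ is comparable to $d$, and $\Delta h=-(g+|\nabla g|^2)/g^2\le-c\,d^{-2}$. Hence $(\tilde\sigma_r*h)(x)\le h(x)-c_0$, with $c_0>0$ independent of $x$. By \eqref{submean}, the function $z=u-(2C_1L/c_0)h$ satisfies $z(x)<(\tilde\sigma_r*z)(x)$. So the maximum of $z$ on $\{d\ge\eps\}$ is attained where $\eps\le d<4\eps$. There $u\le C$ and $h\ge-CL$. It follows that $z\le CL^2$ on $\{d\ge\eps\}$, and we conclude because $h$ is bounded above.
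\end{proof}

\begin{lemma}\label{lem:compact}
Assume {\rm(D)} or {\rm(N)}. Let $\lambda_n\to\infty$ and let $u_n\in H$ satisfy
$$
Q_{u_n}\ge0,\qquad\|u_n\|_\infty\le C\lambda_n^{1/2},\qquad\|u_n\|\le C\lambda_n^{3/4}.
$$
Then a subsequence of $v_n=\lambda_n^{-1/2}u_n$ converges strongly in $W^{1,2}_{\rm loc}(\Omega)$ to a function $v$ such that $D^2v\ge0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the unit vectors with arguments $0,\pi/3,2\pi/3$, and let $M_j\in\mathcal M$ be a multiple of $e_j\otimes e_j+\frac1{10}\mathrm{Id}$. The sum of the $M_j$ is a multiple of the identity. With $e=x/|x|$ we have $D^2|x|^{1/2}=\frac12|x|^{-3/2}(\mathrm{Id}-\frac32e\otimes e)$, and $(e\cdot e_j)^2\ge\frac34$ for some $j$. Since $\frac65-\frac32(\frac34+\frac1{10})<0$, we find
\begin{equation}\label{barrier}
\min_j\,M_j:D^2|x|^{1/2}\le-c|x|^{-3/2},\qquad x\ne0 .
\end{equation}

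Fix $\omega\Subset\omega'\Subset\Omega$ and $s>0$. Put $\delta_n=s\lambda_n^{-1/4}$ and
$$
V_n=\eta_{M_1,\delta_n}*\eta_{M_2,\delta_n}*\eta_{M_3,\delta_n}*v_n .
$$
For large $n$ we have
\begin{equation}\label{close}
\|V_n-v_n\|_{W^{1,2}(\omega)}\le C\delta_n\|v_n\|\le Cs,
\end{equation}
while $|V_n|\le C$ and, by Lemma \ref{lem:semi}, $M_j:D^2V_n\ge-Cs^{-2}$ in $\omega'$ for $j=1,2,3$.

The $V_n$ are locally equicontinuous in $\omega'$, by a barrier argument like the one used for $k$-convex functions in \cite{TW}. Indeed, let $B_\rho(x_0)\Subset\omega'$. If $a$ is large, depending only on $\rho$ and $s$, the function $V_n(x)-V_n(x_0)-a|x-x_0|^{1/2}$ is nonpositive on $\partial B_\rho(x_0)$. It vanishes at $x_0$, and by \eqref{barrier} it has no local maximum in $B_\rho(x_0)\setminus\{x_0\}$. So it is nonpositive in $B_\rho(x_0)$.

Furthermore $V_n$ is bounded and $\Delta V_n\ge-Cs^{-2}$, so $\Delta V_n$ is bounded in $L^1_{\rm loc}(\omega')$. Along a locally uniformly convergent subsequence, $Z=V_n-V_m$ satisfies
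$$
\int\zeta|\nabla Z|^2=-\int\zeta Z\Delta Z+\frac12\int Z^2\Delta\zeta\to0\qquad\text{for all }\zeta\in C_0^\infty(\omega').
$$
Thus $(V_n)$ is precompact in $W^{1,2}(\omega)$. As $s$ is arbitrary in \eqref{close}, so is $(v_n)$.

Let $v$ be a limit in $W^{1,2}_{\rm loc}(\Omega)$. Lemma \ref{lem:semi} with $M$ and $\delta$ fixed gives $M:D^2(\eta_{M,\delta}*v)\ge0$. Letting $\delta\to0$ we get $M:D^2v\ge0$ for all $M\in\mathcal M$, that is, $D^2v\ge0$.
\end{proof}

\subsection{An Alexandrov type estimate}
Inequality \eqref{energy} only shows that a stable solution is $O(\lambda)$. We now prove that it has the size of a solution of the Monge--Amp\`ere equation. As in the Alexandrov maximum principle we compare $u$ with a cone, but the comparison has to be made in integral form.

\begin{proposition}\label{prop:ABP}
Assume {\rm(D)} or {\rm(N)}. If $u$ is a stable solution and $\lambda\ge1$, then
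$$
\|u\|_\infty\le C\lambda^{1/2},\qquad\|u\|\le C\lambda^{3/4},
$$
where $C$ depends only on $\Omega$ and $\|f\|_1$.
\end{proposition}

\begin{proof}
Put $A=\|u\|_\infty$. By \eqref{energy}, $\|u\|^2\le C\lambda A$, so it suffices to prove the first bound. We may assume that $A^2\ge\lambda$ and that $A$ is large. Then $\|u\|^2\le CA^3$, and Lemma \ref{lem:upper} gives $\max u<A$. Hence $u(x_0)=-A$ at some $x_0\in\Omega$.

\smallskip
{\it Step 1. The test functions.} Let $\ell=\operatorname{diam}\Omega$, $\kappa=\frac1{4(\ell+1)}$, $\eps=A^{-2}$ and
$$
\rho(x)=\sqrt{\eps^2+|x-x_0|^2},\qquad P=\kappa A\rho-\frac A2,\qquad w=u-P .
$$
The function $P$ is convex and $-A/2\le P\le-A/4$ in $\overline\Omega$. So $w\ge A/4$ on $\partial\Omega$, $w\ge-A$ in $\Omega$, and $w(x_0)\le-A/2$. Fix a smooth function $\Phi_0$ vanishing on $[0,\infty)$, with $0\le\Phi_0'\le1$, and $\Phi_0'=1$ on $(-\infty,-\frac14]$. Define
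$$
\Phi(t)=A\Phi_0(t/A),\qquad\psi=\Phi(w),\qquad\chi=\int_0^w\Phi'(t)^2\,dt .
$$
Both $\psi$ and $\chi$ have compact support in $\Omega$. Moreover $-A\le\chi\le0$, $\psi(x_0)\le-A/4$, and
\begin{equation}\label{tensor}
\nabla w\otimes\nabla\chi=\nabla\psi\otimes\nabla\psi .
\end{equation}
From $\int|\nabla u|^4=-\int u\dv(|\nabla u|^2\nabla u)$ we get $\|\nabla u\|_4^2\le CA\|u\|$. Also $|\nabla P|\le A$ and $\|D^2P\|_2^2\le CA^2\log A$. By the chain rule $\psi,\chi\in H$ and
\begin{equation}\label{E}
\|\psi\|^2+\|\chi\|^2\le C\big(\|D^2w\|_2^2+A^{-2}\|\nabla w\|_4^4\big)\le CE,
\end{equation}
where $E=\lambda A+A^2\log A\le2A^3$.

\smallskip
{\it Step 2. Use of stability and of the equation.} By \eqref{tensor} and Lemma \ref{lem:b},
\begin{align*}
b(u,u,\chi)&=b(u,w,\chi)+b(P,u,\chi)\\
&=b(u,\psi,\psi)+b(P,\psi,\psi)-2\int_\Omega\chi\det(D^2P).
\end{align*}
The last term, with its sign, is nonnegative. Stability gives $b(u,\psi,\psi)\ge-\|\psi\|^2$, and \eqref{weakform} gives $b(u,u,\chi)=2\lambda\langle f,\chi\rangle-2(u,\chi)\le CE$. Therefore $b(P,\psi,\psi)\le CE$.

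\smallskip
{\it Step 3. Conclusion.} Extend $\psi$ by zero and use polar coordinates $(r,\vartheta)$ about $x_0$. The matrix $\cof(D^2\rho)$ is positive, and has the radial direction as an eigenvector with eigenvalue $1/\rho$. Since $\rho\le2r$ for $r\ge\eps$,
$$
b(P,\psi,\psi)\ge\kappa A\int_\Omega\frac{\psi_r^2}{\rho}\ge\frac{\kappa A}2\int_0^{2\pi}\!\!\int_\eps^\ell\psi_r^2\,dr\,d\vartheta .
$$
By \eqref{E}, the oscillation of $\psi$ on $B_\eps(x_0)$ is at most $C\|\psi\|\eps^{1/2}\le CA^{1/2}$. So $\psi\le-A/8$ for $r=\eps$, while $\psi=0$ for $r=\ell$. The inner integral is thus at least $A^2/(64\ell)$ for almost every $\vartheta$. We obtain $A^3\le C(\lambda A+A^2\log A)$, and since $A$ is large, $A^2\le C\lambda$.
\end{proof}

\subsection{The main threshold result}
Let $\Lambda$ be the set of $\lambda\ge0$ for which \eqref{Pro} has a stable solution.

\begin{theorem}\label{thm:threshold}
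Assume one of the following.
\begin{itemize}
\item[a)] $\Omega\subset\R^2$ is a bounded domain with smooth boundary, the conditions are {\rm(D)} or {\rm(N)}, and $f\in L^1(\Omega)$ is positive on a set of positive measure.
\item[b)] The conditions are {\rm(Per)} and $f\in H^*\setminus\{0\}$.
\end{itemize}
Then $\Lambda$ is compact and contains all small $\lambda\ge0$, so that $\lambda^*=\max\Lambda$ is positive and finite. Problem \eqref{Pro} has exactly one stable solution if $\lambda\in\Lambda$, and none if $\lambda>\lambda^*$.
\end{theorem}

\begin{proof}
The implicit function theorem provides a small, hence stable, solution for small $\lambda$. By \eqref{energy}, stable solutions satisfy $\|u\|\le2\lambda\|f\|_*$. Together with the compactness of $K$ this shows that $\Lambda$ is closed. Uniqueness is Lemma \ref{lem:unique}. It remains to rule out stable solutions $u_n$ with $\lambda_n\to\infty$.

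\smallskip
{\it Case a).} By Proposition \ref{prop:ABP} and Lemma \ref{lem:compact}, we may assume that $v_n=\lambda_n^{-1/2}u_n\to v$ in $W^{1,2}_{\rm loc}(\Omega)$, with $D^2v\ge0$. For $0\le\zeta\in C_0^\infty(\Omega)$, equation \eqref{weakform} reads
$$
\int_\Omega f\zeta=\lambda_n^{-1/2}\int_\Omega v_n\Delta^2\zeta+\frac12\int_\Omega\cof(D^2\zeta)\nabla v_n\cdot\nabla v_n .
$$
Let $n\to\infty$, and denote by $v^\delta$ a mollification of $v$. Since $D^2v^\delta\ge0$,
$$
\int_\Omega f\zeta=\frac12\int_\Omega\cof(D^2\zeta)\nabla v\cdot\nabla v=-\lim_{\delta\to0}\int_\Omega\zeta\det(D^2v^\delta)\le0 .
$$
Hence $f\le0$ almost everywhere, a contradiction.

\smallskip
{\it Case b).} By Lemma \ref{lem:semi}, $\Delta(\eta_{\mathrm{Id},\delta}*u_n)\ge-C\delta^{-2}$. This function has zero mean, so its $L^1$ norm is at most $2C\delta^{-2}$. Any given Fourier coefficient of $\eta_{\mathrm{Id},\delta}$ is nonzero for small $\delta$, and so each Fourier coefficient of $u_n$ is bounded in $n$. Consequently the bounded sequence $u_n/\lambda_n$ tends weakly to zero in $H$, and \eqref{energy} gives $Q_{u_n}(u_n)=o(\lambda_n^2)$. If $\zeta\in H$ is a trigonometric polynomial, then $(u_n,\zeta)$ and $Q_{u_n}(\zeta)$ are bounded. By \eqref{Quphi} and the Cauchy--Schwarz inequality for $Q_{u_n}$,
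$$
|2\lambda_n\langle f,\zeta\rangle-(u_n,\zeta)|\le Q_{u_n}(u_n)^{1/2}\,Q_{u_n}(\zeta)^{1/2}=o(\lambda_n).
$$
Thus $f=0$, again a contradiction.
\end{proof}

\subsection{Arbitrary solutions in convex domains}
In convex domains something can be said without assuming stability.

\begin{theorem}\label{thm:convex}
Assume {\rm(D)} or {\rm(N)}, with $\Omega$ convex. Let $0\le f\in L^2(\Omega)$, $f\not\equiv0$. There are $c,\lambda_1>0$ such that, for $\lambda\ge\lambda_1$, problem \eqref{Pro} has no solution with $J_\lambda(u)<c\lambda^2$.
\end{theorem}

\begin{proof}
We first show that every solution satisfies $\|u\|\ge c\lambda$. Assume $0\in\Omega$ and let $j$ be the gauge of $\Omega$. Take $\beta$ smooth, concave and nondecreasing on $[0,1]$, with $\beta(0)=0$ and $\beta=1$ near $1$. Then $\phi=\beta(1-j)$ is smooth, concave, positive in $\Omega$ and zero on $\partial\Omega$. By Lemma \ref{lem:b} in the Navier space, $\int\phi\det(D^2u)=-\frac12b(\phi,u,u)\ge0$. Under (N) we may test with $\phi$ and get $\lambda\int f\phi\le\|\phi\|\,\|u\|$, as desired.

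Under (D) we have $u\in W^{4,2}(\Omega)$ by \cite[Theorem 2.3]{EGP}. Multiplying the equation by $\phi$ we get
\begin{equation}\label{bdry}
\lambda\int_\Omega f\phi\le C\|u\|+C\|\Delta u\|_{L^2(\partial\Omega)} .
\end{equation}
To estimate the boundary term we multiply the equation by $x\cdot\nabla u$ and use
\begin{gather*}
\int_\Omega(x\cdot\nabla u)\Delta^2u=\|u\|^2-\frac12\int_{\partial\Omega}(\Delta u)^2\,x\cdot n,\\
\dv\big((x\cdot\nabla u-u)\cof(D^2u)\nabla u\big)=(3x\cdot\nabla u-2u)\det(D^2u).
\end{gather*}
The second identity gives $\int(x\cdot\nabla u)\det(D^2u)=\frac23I(u)=\frac23(\|u\|^2-\lambda\langle f,u\rangle)$. Since $x\cdot n\ge c>0$ on $\partial\Omega$, we find $\|\Delta u\|_{L^2(\partial\Omega)}^2\le C(\|u\|^2+\lambda\|u\|)$. Then \eqref{bdry} yields $\|u\|\ge c\lambda$.

Now let $u_n$ be solutions with $\lambda_n\to\infty$, and $v_n=u_n/\|u_n\|$. Then $K(v_n)=\|u_n\|^{-2}(u_n-\lambda_n\Delta^{-2}f)\to0$, so $v_n\weak0$ by Lemma \ref{lem:flat}. By \eqref{AR},
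$$
J_{\lambda_n}(u_n)=\frac16\|u_n\|^2-\frac23\lambda_n\|u_n\|\langle f,v_n\rangle=\Big(\frac16+o(1)\Big)\|u_n\|^2,
$$
and the theorem follows.
\end{proof}

\section{The evolution problem: blow-up beyond the threshold}\label{sec:evo}

Let $\mathcal A$ be the self-adjoint realization of $\Delta^2$ in $L^2(\Omega)$ with form domain $H$; in the periodic case all functions have zero mean. Let $H_\alpha$ be the scale of its fractional powers, so that $H_{1/2}=H$. Since $H_{1/3}\subset W^{4/3,2}(\Omega)\subset C(\overline\Omega)$, the Hessian determinant is a continuous quadratic map from $H_{1/2}$ to $H_{-1/3}$. As $\frac12+\frac13<1$, the theory in \cite[Chapter 3]{He} applies to the equation satisfied by $u-\lambda\Delta^{-2}f$. It gives the following facts; see also \cite{EGP}.
\begin{itemize}
\item[i)] For $u_0\in H$, \eqref{Par} has a unique maximal solution $u(t)=S_tu_0$, which belongs to $C([0,T);H)\cap C^1((0,T);H)$. If $T<\infty$, then $\|u(t)\|\to\infty$ as $t\to T$, and we say that $u$ \emph{blows up}.
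\item[ii)] Each $S_t$ is $C^1$ on its open domain, and its derivative solves the linearized equation.
\item[iii)] If $\|u\|\le R$ on $[t-1,t]$, then $u(t)$ lies in a compact subset of $H$ determined by $R$.
\end{itemize}
By Section \ref{sec:pre}, $u_t=-J_\lambda'(u)$ and $\frac d{dt}J_\lambda(u)=-\|u_t\|_2^2$ for the three boundary conditions.

\begin{proposition}\label{prop:conv}
Every global solution of \eqref{Par} converges in $H$ to a solution of \eqref{Pro}.
\end{proposition}

\begin{proof}
{\it Step 1. The energy is bounded below.} We use the concavity method of Levine \cite{Le}. Suppose that $J_\lambda(u)<-\lambda^2\|f\|_*^2$ at some time, which we take as $t=0$. Let $y(t)=\int_0^t\|u\|_2^2$. By \eqref{AR},
$$
y''=-2\langle J_\lambda'(u),u\rangle\ge-6J_\lambda(u)-4\lambda^2\|f\|_*^2\ge c+6\int_0^t\|u_t\|_2^2,\qquad c>0 .
$$
Hence $y'\to\infty$ and $(y'(t)-y'(0))^2\le4y\int_0^t\|u_t\|_2^2\le\frac23yy''$. For large $t$ we get $yy''\ge\frac54y'^2$. So $y^{-1/4}$ is positive, strictly decreasing and concave on a half-line, which is impossible.

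\smallskip
{\it Step 2. Convergence.} By Step 1, $\int_0^\infty\|u_t\|_2^2<\infty$. By the Palais--Smale condition, there are $t_n\to\infty$ and a solution $w$ such that $u(t_n)\to w$ in $H$. The functional $J_\lambda$ is analytic and $J_\lambda''(w):H\to H^*$ is Fredholm of index zero. So the \L ojasiewicz--Simon inequality holds (\cite{Si}, in the form of \cite[Theorem 1]{FM}): there are $\theta\in[\frac12,1)$ and $c,\rho>0$ such that
$$
\|J_\lambda'(v)\|_*\ge c|J_\lambda(v)-J_\lambda(w)|^\theta\qquad\text{if }\|v-w\|\le\rho .
$$
The function $e(t)=J_\lambda(u(t))-J_\lambda(w)$ decreases to $0$. We may assume that it is positive, since otherwise $u$ is eventually constant. As long as $\|u-w\|\le\rho$ we have $\|u_t\|_2\le-C(e^{1-\theta})'$.

If $u(t)\not\to w$, we may decrease $\rho$ so that for large $n$ there is a first time $s_n>t_n$ with $\|u(s_n)-w\|=\rho$. Then $\|u(s_n)-u(t_n)\|_2\le Ce(t_n)^{1-\theta}\to0$. By continuous dependence $s_n-t_n\to\infty$, so $(u(s_n))$ is precompact in $H$ by iii). Hence $u(s_n)\to w$ in $H$, a contradiction.
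\end{proof}

The next statement follows a known scheme for gradient systems, see \cite[Section 6.1]{He}. We give the proof because the equilibria need not be isolated or hyperbolic.

\begin{proposition}\label{prop:meagre}
The set of $u_0\in H$ for which $S_tu_0$ converges to an unstable solution is meagre in $H$.
\end{proposition}

\begin{proof}
{\it Step 1. A cone condition.} Let $w$ be an unstable solution and $Q=Q_w$. By interpolation, $Q(z)\ge\frac12\|z\|^2-C\|z\|_2^2$. So $Q$ defines a self-adjoint operator in $L^2$ with compact resolvent. Let $\Pi\ne0$ be the finite rank projection corresponding to its negative eigenvalues, and let $-\kappa$ be the largest of these.

Let $u_1,u_2$ be solutions of \eqref{Par} with $\|u_i(t)-w\|\le\eps$ for all $t\ge0$. Their difference $z$ satisfies
$$
\int_\Omega z_t\varphi+Q(z,\varphi)+b(m,z,\varphi)=0,\qquad m=\frac{u_1+u_2}2-w .
$$
Put $p=\Pi z$, $q=z-p$ and take $\varphi=p-q$. Since $Q(q)\ge0$, for $\eps=\eps_w$ small enough we obtain
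\begin{align*}
\frac12\frac d{dt}\big(\|p\|_2^2-\|q\|_2^2\big)&\ge\kappa\|p\|_2^2+Q(q)-C\eps\big(\|p\|_2^2+Q(q)+\|q\|_2^2\big)\\
&\ge\frac\kappa2\big(\|p\|_2^2-\|q\|_2^2\big).
\end{align*}
As $z$ is bounded, $z(0)$ must belong to $\mathcal C=\{z:\|\Pi z\|_2\le\|z-\Pi z\|_2\}$. This is a closed cone in $L^2$, different from $L^2$.

\smallskip
{\it Step 2. The category argument.} For $n\in\mathbb N$, let $E_{w,n}$ be the set of data whose solution is global and satisfies $\|u(t)-w\|\le\eps_w$ for all $t\ge n$. It is relatively closed in the domain of $S_n$. Suppose that it has an interior point $u_0$. Replacing $u_0$ by $S_\tau u_0$ with $\tau$ small, we may assume that $u\in C^1([0,n];H)$. By Step 1, the range of $DS_n(u_0)$ lies in $\mathcal C$. So there is $\zeta_0\ne0$ in $L^2$ orthogonal to this range.

The linearized equation is $\int z_t\varphi+Q_{u(t)}(z,\varphi)=0$. Solve its adjoint backwards from $\zeta(n)=\zeta_0$. Then $\int z\zeta$ is constant in time for every solution $z$, whence $\zeta(0)=0$. The forms $Q_{u(t)}$ are symmetric, of class $C^1$ in $t$, and uniformly coercive on $H$ up to a multiple of $\|\cdot\|_2^2$. For such forms backward uniqueness holds, by the theorem of Lions and Malgrange \cite{LM}. So $\zeta_0=0$, a contradiction.

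Thus $E_{w,n}$ is nowhere dense. Countably many of the open balls $B_{\eps_w}(w)$ cover the set of unstable solutions, and the corresponding $E_{w,n}$ cover the set in the statement.
\end{proof}

\begin{theorem}\label{thm:blowup}
Under the hypotheses of Theorem \ref{thm:threshold}:
\begin{itemize}
\item[a)] If $\lambda\notin\Lambda$, in particular if $\lambda>\lambda^*$, the solution of \eqref{Par} blows up in finite time for a residual set of $u_0\in H$.
\item[b)] If $\lambda\in\Lambda$, then for a residual set of $u_0\in H$ the solution either blows up or converges to the unique stable solution.
\end{itemize}
Under the hypotheses of Theorem \ref{thm:convex}, if $\lambda\ge\lambda_1$, the solution blows up for every $u_0$ with $J_\lambda(u_0)<c\lambda^2$, and in particular for the flat film $u_0=0$.
\end{theorem}

\begin{proof}
Statements a) and b) follow from Theorem \ref{thm:threshold} and Propositions \ref{prop:conv} and \ref{prop:meagre}. In the last case a global solution would converge to an equilibrium with energy below $c\lambda^2$, and there is none.
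\end{proof}

\section{Existence and multiplicity for periodic conditions and large data}\label{sec:per}

In this section we assume (Per) and denote the variables by $(x,y)$. A bar indicates the average in $x$. We put $G(u)=u-K(u)$, so that \eqref{Pro} becomes $G(u)=F$ with $F=\lambda\Delta^{-2}f$.

The plan is to compare $G(u)=F$ with the equation $G(u)=F+\mu u_x$. Their degrees turn out to be different, which produces solutions of the second equation on every large sphere. These play the role of the virtual critical points of \cite{EG}, with translations in place of the antipodal map. The main point is to show that the error $\mu u_x$ is small.

\subsection{Large approximate solutions oscillate}

\begin{lemma}\label{lem:osc}
Let $u_n\in H$ be such that $\|u_n\|\to\infty$, $G(u_n)$ is bounded in $H$, and $\partial_xu_n\in H\setminus\{0\}$. Then $\partial_xu_n/\|\partial_xu_n\|\weak0$ in $H$.
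\end{lemma}

\begin{proof}
Put $A_n=\|\partial_xu_n\|$, $U_n=u_n/A_n$ and $r_n=G(u_n)$, so that
\begin{equation}\label{approx}
\Delta^2(u_n-r_n)=\det(D^2u_n).
\end{equation}
Suppose that $\partial_xU_n$ has a nonzero weak limit along a subsequence. The convergence is then uniform. We will pass to further subsequences without mention, and we will use
\begin{gather}
\det(D^2v)=v_{xx}\Delta v-|\nabla v_x|^2,\label{detx}\\
\|gh\|_2\le\|g\|_{L^\infty_yL^2_x}\|h\|_{L^2_yL^\infty_x}\le C\|g\|_2^{1/2}\|g\|_{W^{1,2}}^{1/2}\big(\|h\|_2+\|h_x\|_2\big).\label{mixed}
\end{gather}
The last inequality comes from the one-dimensional Sobolev inequality.

\smallskip
{\it Step 1. $A_n\to\infty$ and $U_n$ is bounded in $H$.} We omit the index $n$ in this step. Let $w=U-\overline U$, so that $\|w\|\le\|w_x\|=1$. By \eqref{detx} and \eqref{mixed}, $\det(D^2w)$ is bounded in $L^2$. Since $W^{2,2}$ is an algebra, $m(y)=\overline{w_x^2}$ is bounded in $W^{2,2}(\R/\mathbb Z)$. The average in $x$ of $\det(D^2u)$ is $-\frac12(\overline{u_x^2})''$. Averaging \eqref{approx} and integrating twice, we find
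$$
\overline U''=q+\frac{\overline r''}A,\qquad\text{where }q=-\frac A2\Big(m-\int_0^1m\Big).
$$
In particular $\|u\|\le C(1+A^2)$, so $A\to\infty$.

Test \eqref{approx} with $qw$. This function has zero average in $x$, and $\|qw\|\le CA$. Therefore
$$
\int_{\T^2}qw\det(D^2U)=A^{-1}(w,qw)-A^{-2}(r,qw)=O(1).
$$
On the other hand $\det(D^2U)=\overline U''w_{xx}+\det(D^2w)$ and $\overline{ww_{xx}}=-m$. It follows that
\begin{equation}\label{qm}
\int_0^1q^2m\,dy\le C(1+\|q\|_2).
\end{equation}
The functions $m$ converge uniformly to a continuous function $m_\infty$ with mean $m_0>0$. Dividing \eqref{qm} by $A^2$ we get $(m_\infty-m_0)^2m_\infty=0$, so $m_\infty\equiv m_0$ by continuity. Now \eqref{qm} shows that $q$ is bounded in $L^2$, and hence $U$ is bounded in $H$.

\smallskip
{\it Step 2. The limit.} Let $U_n\weak U$ in $H$, so that $\partial_xU_n\weak U_x\ne0$ in $H$. Since $K(U_n)=A_n^{-2}(u_n-r_n)\to0$, we have $\det(D^2U)=0$. By Lemma \ref{lem:flat}, $U=\gamma(t)$ with $t=k_1x+k_2y$. As $U_x\in H\setminus\{0\}$, we have $k_1\ne0$ and $\gamma\in W^{3,2}(\R/\mathbb Z)$, and $\gamma$ is not constant. Thus $\gamma''$ is continuous and changes sign. Let $\Gamma$ be a maximal arc on which $\gamma''>0$, and let $\Sigma\subset\T^2$ be the open strip where $t\in\Gamma$. Notice that $U_{xx}=k_1^2\gamma''>0$ in $\Sigma$.

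\smallskip
{\it Step 3. Strong convergence in $\Sigma$.} Put $g_n=\Delta(U_n-r_n/A_n)$ and $e_n=g_n-\Delta U$. The sequence $\nabla\partial_xU_n$ converges weakly in $W^{1,2}$ and strongly in $L^4$. By \eqref{detx} and \eqref{mixed},
$$
\det(D^2U_n)=\det(D^2U_n)-\det(D^2U)=U_{xx}e_n+o(1)\qquad\text{in }L^2 .
$$
Equation \eqref{approx} reads $\Delta g_n=A_n\det(D^2U_n)$; in particular $g_n\in W^{2,2}$. For $\zeta\in C_0^\infty(\Sigma)$, Young's inequality gives
$$
A_n\int\zeta^2e_n\det(D^2U_n)=-\int\nabla(\zeta^2e_n)\cdot(\nabla e_n+\nabla\Delta U)\le C\big(\|e_n\|_2^2+\|\nabla\Delta U\|_2^2\big).
$$
The right hand side is bounded. Hence $\limsup\int\zeta^2U_{xx}e_n^2\le0$, that is, $g_n\to\Delta U$ in $L^2_{\rm loc}(\Sigma)$.

\smallskip
{\it Step 4. The contradiction.} The function $p=k_1\gamma'$ is strictly monotone on $\Gamma$, and $\partial_xU_n\to p(t)$ uniformly. Take $\Phi\in C_0^\infty(p(\Gamma))$, and let $Z_n=\Phi(\partial_xU_n)$ in $\Sigma$ and $Z_n=0$ elsewhere. For large $n$ these functions are supported in a fixed compact subset of $\Sigma$, and $Z_n\weak\Phi(p(t))$ in $W^{2,2}(\Sigma)$. The vector field $Z_n\nabla\partial_xU_n$ is curl free on $\T^2$. Therefore
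$$
\int g_n\Delta Z_n=A_n\int Z_n\det(D^2U_n)=A_n\int\det\big(Z_n\nabla\partial_xU_n,\nabla\partial_yU_n\big)=0 .
$$
By Step 3 we may pass to the limit. After an integration by parts we obtain
$$
0=\int_\Gamma p'\,(\Phi(p))''\,dt=\frac12\int_\Gamma\Phi''(p)\,p'^3\,dt .
$$
Take $p$ as the variable of integration. Since $\Phi$ is arbitrary, $p'^2$ is an affine function of $p$ on $\Gamma$. But $p'=k_1\gamma''$ vanishes at both ends of $\Gamma$, and so it vanishes on all of $\Gamma$. This is absurd.
\end{proof}

\subsection{The degree on large balls}
We compute the degree from the topology of the low sublevel sets, as is done for second order superlinear problems in \cite{W}. Here $B_R$ denotes the ball of radius $R$ in $H$.

\begin{lemma}\label{lem:degree}
Let $F\in H$ and $\eps,R_0>0$. If
\begin{equation}\label{gap}
\|G(u)-F\|\ge\eps\qquad\text{whenever }\|u\|\ge R_0,
\end{equation}
then the Leray--Schauder degree $\deg(G,B_R,F)$ is zero for all $R\ge R_0$.
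\end{lemma}

\begin{proof}
By the Sard--Smale theorem, moving $F$ by less than $\eps$, we may assume that it is a regular value of $G$. Then $J(u)=\frac12\|u\|^2-\frac13I(u)-(F,u)$ has finitely many critical points, all of them nondegenerate and in $B_{R_0}$. The degree is the sum of the numbers $(-1)^i$, where $i$ runs over their Morse indices. Choose $a<-\|F\|^2$ below all critical values, and let $X=\{J\le a\}$. By the Morse relations \cite[Chapter I]{Ch}, this sum is the Euler characteristic of the pair $(H,X)$. So it suffices to prove that $X$ is nonempty and that every compact set $Y\subset X$ is contractible in $X$.

On $X$ we have $I>0$ and, by \eqref{AR}, $\langle J'(u),u\rangle<0$. Hence $X$ is preserved by multiplication by numbers $s\ge1$. For a radial function $\varphi\in C_0^\infty(\R^2)$ one has $\int\varphi\det(D^2\varphi)=-\pi\int_0^\infty\varphi'^3\,dr$, and we choose $\varphi$ so that this number is $1$. For small $\delta$, let $\varphi_\delta\in H$ be the function $\delta^{2/3}\varphi(\cdot/\delta)$ minus its mean. Then $I(\varphi_\delta)=1$, so $X\ne\emptyset$, and $\|\nabla\varphi_\delta\|_4=C\delta^{1/6}$. Thus $b(u,u,\varphi_\delta)$ and $b(u,\varphi_\delta,\varphi_\delta)$ tend to zero uniformly in $u\in Y$. For a fixed small $\delta$ we get
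$$
I\big((1-\tau)u+\tau\varphi_\delta\big)\ge c>0\qquad\text{for all }u\in Y,\ \tau\in[0,1].
$$
For large $s$, the cone with base $sY$ and vertex $s\varphi_\delta$ is therefore contained in $X$. We contract $Y$ by dilating it to $sY$ and then following this cone.
\end{proof}

\subsection{The generic multiplicity result}

\begin{theorem}\label{thm:periodic}
There is a residual set $\mathcal R\subset H^*$ such that, for every $f\in\mathcal R$, the equation
$$
\Delta^2u=\det(D^2u)+f\qquad\text{in }\T^2
$$
has a sequence of nondegenerate solutions $u_n\in H$ with $\|u_n\|\to\infty$. For each $N\in\mathbb N$, the set of $f$ with at least $N$ nondegenerate solutions is open and dense in $H^*$.
\end{theorem}

\begin{proof}
{\it Step 1. Condition \eqref{gap} never holds.} Suppose that it holds for some $F,\eps,R_0$, and let $R>\max\{R_0,\|F\|\}$. For $0\le\mu<\infty$ let $T_\mu=(1-\mu\partial_x)^{-1}$, and let $T_\infty v=\overline v$. By Fourier series, these operators have norm one on $H$ and are strongly continuous in $\mu\in[0,\infty]$. So
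$$
u\mapsto u-T_\mu(K(u)+F),\qquad\mu\in[0,\infty],
$$
is a homotopy of compact perturbations of the identity.

At $\mu=0$ its degree on $B_R$ is $0$, by Lemma \ref{lem:degree}. At $\mu=\infty$ it is $1$. Indeed, if $u=\tau T_\infty(K(u)+F)$ with $\tau\in[0,1]$, then $u$ does not depend on $x$, so $K(u)=0$ and $\|u\|\le\|F\|$. Consequently the homotopy vanishes at some $u$ with $\|u\|=R$, for some $\mu\in(0,\infty)$. This means that $u_x\in H$ and
$$
h:=G(u)-F=\mu u_x .
$$
By \eqref{gap}, $\|h\|\ge\eps$. The map $G$ is the gradient of a translation invariant functional, so $(G(u),u_x)=0$, that is, $\|h\|^2=-(F,h)$. It follows that
$$
\|G(u)\|\le2\|F\|\qquad\text{and}\qquad-\Big(F,\frac{u_x}{\|u_x\|}\Big)=\|h\|\ge\eps .
$$
Letting $R\to\infty$ we contradict Lemma \ref{lem:osc}.

\smallskip
{\it Step 2. Conclusion.} Let $\mathcal O_R$ be the image under $G$ of the set of $u$ such that $\|u\|>R$ and $G'(u)$ is invertible. It is open by the inverse function theorem. By Step 1, $G(\{\|u\|>R\})$ is dense in $H$. Since $K'(u)$ is compact, $G'(su)=\mathrm{Id}-sK'(u)$ is invertible for all $s\ne1$ close to $1$. Hence $\mathcal O_R$ is dense too, and we take $\mathcal R=\Delta^2\big(\bigcap_{R\in\mathbb N}\mathcal O_R\big)$. The set of data with at least $N$ nondegenerate solutions is open and contains $\mathcal R$.
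\end{proof}

\begin{corollary}\label{cor:nothreshold}
For $f$ in a residual subset of $H^*$, the periodic problem \eqref{Pro} has infinitely many solutions for every rational $\lambda>0$, and it is solvable for an open and dense set of $\lambda\in(0,\infty)$. For $\lambda>\lambda^*$ all these solutions are unstable.
\end{corollary}

\begin{proof}
Take $f\ne0$ in the intersection of the sets $\lambda^{-1}\mathcal R$ over all rational $\lambda>0$. Nondegenerate solutions persist under small changes of $\lambda$. The last assertion is Theorem \ref{thm:threshold}.
\end{proof}

\section{Some remarks and open questions}\label{sec:further}

\subsection{Comparison with the radial case}
By uniqueness, the stable solution inherits all the symmetries of $\Omega$ and $f$. In the unit disc with $f\equiv1$ it is therefore radial. The bounds in \cite{EHPT2} then give $\lambda^*\le307$ under (D) and $\lambda^*\le128/11$ under (N). In that paper the values of $\lambda$ with a radial solution are shown to form an interval. We do not know under which conditions $\Lambda=[0,\lambda^*]$.

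\subsection{Unstable solutions in bounded domains}
Corollary \ref{cor:nothreshold} shows that the word ``stable'' cannot be removed from Theorem \ref{thm:threshold} b). For (D) and (N) in a convex domain, with $f$ as in Theorem \ref{thm:convex}, any solution surviving for large $\lambda$ must be unstable and have energy at least $c\lambda^2$. We leave open whether such solutions exist, even in the disc.

\subsection{Nonpositive sources}
The sign of $f$ enters the proof of Theorem \ref{thm:threshold} a) only in its last line. If $f\le0$, the equation for $v=u/\sqrt\lambda$ is the vanishing moment approximation of Feng and Neilan \cite{FN} to $\det(D^2v)=-f$. Our argument then shows that, after this rescaling, any sequence of stable solutions with $\lambda\to\infty$ has a subsequence converging to a locally convex solution of that equation.

\subsection{Every periodic source}
The genericity in Theorem \ref{thm:periodic} refers to the topology of $W^{-2,2}(\T^2)$. It is natural to ask whether the periodic problem is solvable for every $f$ with zero mean. Our proof only gives, for every such $f$, arbitrarily large functions that solve it up to an arbitrarily small error.

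\end{document}
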